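# The tractability threshold for generalized Nash equilibrium problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Strongly monotone games with shared convex constraints can be solved efficiently. We determine how far this extends when constraints are not shared. Fix a system of coupling constraints, linear or not. Consider the game in which each player tries to get as close as possible to a target point, and suppose its equilibrium is a Lipschitz function of the targets, with constant $\ell$. We prove that games of condition number $\kappa$ built on copies of this system undergo a computational phase transition exactly at

$$\kappa^{-2}+\ell^{-2}=1 .$$

For smaller $\kappa$, a first-order method converges linearly at a rate independent of the dimension. For larger $\kappa$, finding an equilibrium to constant accuracy is PPAD-hard and needs exponentially many gradient evaluations. We deduce a converse to Rosen's theory: among smooth convex constraint systems satisfying standard qualifications, only the jointly convex ones are tractable for all strongly monotone costs and all private bounds. For linear constraints, we show that the augmented Lagrangian method converges globally, with efficiently solvable subproblems, all the way up to the threshold.

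## 1. Introduction

In a generalized Nash equilibrium problem (GNEP), player $\nu$ minimizes a cost $\theta_\nu(x^\nu,x^{-\nu})$ over a closed convex set $K_\nu(x^{-\nu})$ that depends on the other players. We assume that $\theta_\nu$ is convex and differentiable in $x^\nu$. Put $F(x)=(\nabla_{x^\nu}\theta_\nu(x))_\nu$ and $K(x)=\prod_\nu K_\nu(x^{-\nu})$. Then $x$ is an equilibrium if and only if

$$0\in F(x)+T(x), \tag{1}$$

where $T(x)=N_{K(x)}(x)$ is the normal cone, which is empty if $x\notin K(x)$. Quasi-variational inequalities (QVIs) have the same form.

Call $F$ **$\kappa$-conditioned** if it is $1$-Lipschitz and $(1/\kappa)$-strongly monotone. Scaling $F$ does not change the equilibria, so the Lipschitz constant $1$ is only a normalization. Unmarked norms are Euclidean.

### 1.1 Previous results

Finding provably convergent methods beyond the jointly convex case is a central problem of the field; see the survey [7]. The strongest results known to us are the following.

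* **Shared convex constraints.** Following Rosen [15], an equilibrium can be found by solving a variational inequality. Jordan, Lin and Zampetakis [10] give complexity bounds for augmented Lagrangian methods when each linear constraint is imposed on every player who appears in it.
* **General constraints.** Kanzow and Steck [11] show that, under constraint qualifications, limit points of their augmented Lagrangian method are KKT points. They assume that the subproblems can be solved, and give no rate. Other methods converge under nonsingularity or monotonicity conditions on the KKT system [4, 5].
* **Slowly moving constraints.** Nesterov and Scrimali [14] obtain linear convergence if $\alpha\kappa<1$, where the projections satisfy
$$\|P_{K(x)}p-P_{K(x')}p\|\le\alpha\|x-x'\|\quad\text{for all }x,x',p. \tag{2}$$
Wachsmuth [18] shows by example that uniqueness can fail at $\alpha\kappa=1$.
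* **Hardness.** Bernasconi, Castiglioni, Celli and Farina [1] prove that monotone QVIs are PPAD-hard in general, using constraints designed for the reduction.

These results leave open where tractability ends for a given constraint system.

### 1.2 Results

A **constraint system** is a map $T:\mathbb R^d\rightrightarrows\mathbb R^d$ such that $T(x)$ is a cone containing $0$ for $x$ in a *feasible set* $X$, and is empty elsewhere. This includes $T(x)=N_{K(x)}(x)$. It also includes Rosen's *normalized* equilibria, in which all players subject to a constraint use the same multiplier. In that case $T(x)$ is generated by the gradients of the active constraints, with the blocks of the players not subject to them set to zero.

Let $\Pi=(I+T)^{-1}$. Thus $\Pi(p)$ is the equilibrium set for the costs $\frac12\|x^\nu-p^\nu\|^2$. Call $T$ **stable** if $\Pi$ is everywhere defined, single-valued and Lipschitz. This asks only that the simplest game on $T$ be well posed. Stable systems include:

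* normal cones of nonempty closed convex sets;
* systems satisfying (2) with $\alpha<1$;
* systems satisfying (2) with any $\alpha$, if each $K_\nu$ depends only on earlier players;
* linear systems for which the matrix $AD$ of Section 6 is a P-matrix.

To let the dimension grow while the constraints stay fixed, let $T^n$ consist of $n$ disjoint copies of $T$, each with its own players. The copies interact only through the costs. A point $x=(x_1,\dots,x_n)$ is an **$\varepsilon$-equilibrium** if each pair $(x_j,-F_j(x))$ is within distance $\varepsilon$ of the graph of $T$. Remark 10 relates this to approximate optimality in cost.

**Theorem 1 (threshold).** *Let $T$ be stable, with at least two feasible points. Let $\ell$ be the least Lipschitz constant of $\Pi$, and put $\sigma=\sqrt{1-\ell^{-2}}$. Consider $\kappa$-conditioned games on $T^n$.*

*(a) If $\sigma\kappa<1$, each game has exactly one equilibrium. Put $\Delta=1/\kappa-\sigma$. From initial distance $R$, the equilibrium can be found to distance $\varepsilon$ with*
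$$O\big(\Delta^{-1}\log(2/\Delta)\log(2+R/\varepsilon)\big)$$
*evaluations of $F$ and copy-by-copy evaluations of $\Pi$. The implied constant is absolute.*

*(b) If $\sigma\kappa=1$ and an equilibrium lies within distance $R$ of the starting point, then $\tilde O(1+R^2/\varepsilon^2)$ such evaluations give an $\varepsilon$-equilibrium.*

*(c) If $\sigma\kappa>1$ and $X$ is not an affine subspace, there is a constant $\varepsilon=\varepsilon(T,\kappa)>0$ such that:*

* *finding an $\varepsilon$-equilibrium is PPAD-hard for quadratic costs with rational coefficients;*
* *for general costs, every randomized algorithm needs $2^{\Omega(n)}$ evaluations of $F$ to find one, even with full knowledge of $T$.*

*All the hard instances have exact equilibria.*

We have $\ell=1$ exactly when $T$ is the normal cone of a closed convex set (Lemma 4). Every other stable system with a non-affine feasible set therefore becomes intractable at a finite condition number. The next result needs neither stability nor normalized multipliers.

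**Corollary 2 (converse to Rosen).** *Let player $\nu$ have constraints $c^\nu(x)\le0$ whose components are $C^1$ and convex in the whole vector $x$. Let $X$ be the common feasible set. Assume that some point satisfies all constraints strictly, and that $\nabla_{x^\nu}c_i^\nu(x)\ne0$ whenever $x\in X$ and $c_i^\nu(x)=0$. Then one of the following holds.*

*(i) The system is jointly convex, in the sense that no feasible unilateral deviation from a point of $X$ leaves $X$. Then, with any private bounds that keep the system feasible, an equilibrium can be computed as in Theorem 1(a) with $\sigma=0$, for every $\kappa$.*

*(ii) There are private bounds $\underline x\le x\le\overline x$, possibly fixing some variables, and a finite $\kappa$ for which both lower bounds of Theorem 1(c) hold for finding any generalized Nash equilibrium.*

The gradient assumption follows from the GNEP-MFCQ condition of [11].

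**Corollary 3 (explicit thresholds).**

*(i) Let the capacity constraint $x^1+\dots+x^N\le b$ be imposed on all but $N_0$ of $N$ scalar players, where $0<N_0<N$. On copies of this system, an equilibrium can be computed as in Theorem 1(a) if $\kappa<\sqrt{N/N_0}$. If $\kappa>\sqrt{N/N_0}$, both lower bounds hold for finding any equilibrium, normalized or not.*

*(ii) For every $\alpha\in(0,1)$ there is a QVI system satisfying (2) for which both lower bounds hold whenever $\alpha\kappa>1$. So no algorithm can improve the Nesterov–Scrimali threshold in terms of $\alpha$ and $\kappa$.*

In (i), condition (2) forces $\alpha\ge1$, so [14] gives no guarantee for any $\kappa$.

Finally, Theorem 11 shows that for linear constraints the augmented Lagrangian method reaches the threshold without any oracle for $\Pi$.

**Sources of the methods.** Part (a) uses Peaceman–Rachford splitting [13] with a contraction estimate as in [8]. Describing nonmonotone operators by angles is familiar from scaled relative graphs and semimonotonicity [6, 17]. The matrix in Lemma 6 is a scaled rotation, as in Wachsmuth's example. The main new step is the reduction in Section 4, which builds hard instances from an arbitrary stable system.

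## 2. The angle of a constraint system

An *increment* of a set-valued map $T$ is a pair $(h,k)=(x-x',y-y')$ with $y\in T(x)$ and $y'\in T(x')$. Let $\sigma(T)$ be the least $\sigma\in[0,1]$ such that every increment satisfies

$$\langle h,k\rangle\ge-\sigma\|h\|\|k\|. \tag{3}$$

Minimizing over $\|k\|$ shows that (3) implies

$$\|h+k\|^2\ge(1-\sigma^2)\|h\|^2. \tag{4}$$

So if $\sigma(T)<1$ and $I+T$ is onto, then $\Pi$ is single-valued and Lipschitz. By Cauchy–Schwarz, $\sigma(T^n)\le\sigma(T)$.

**Lemma 4.** *Let $T$ be a constraint system with at least two feasible points.*

*(i) If $T$ is stable, then $\sigma(T)=\sqrt{1-\ell^{-2}}$.*

*(ii) $T$ is stable with $\ell=1$ if and only if $X$ is closed and convex and $T=N_X$.*

*(iii) If $T(x)=N_{K(x)}(x)$ and (2) holds with $\alpha<1$, then $T$ is stable and $\sigma(T)\le\alpha$.*

*Proof.* (i) The map $\Pi$ fixes $X$, so $\ell\ge1$. Take an increment with $h,k\neq0$ and $\langle h,k\rangle=-s\|h\|\|k\|<0$. The values of $T$ are cones, so we may rescale $k$ to have $\|k\|=s\|h\|$. Then
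$$\|h\|^2\le\ell^2\|h+k\|^2=\ell^2(1-s^2)\|h\|^2 .$$
Hence $\sigma(T)^2\le1-\ell^{-2}$. The reverse inequality follows from (4).

(ii) If $\ell=1$, then $X$ is the fixed-point set of a nonexpansive map, so it is closed and convex. Taking $\sigma=0$ and $y'=0$ in (3) gives $T\subseteq N_X$. Hence $\Pi=P_X$ and $T=N_X$. The converse is standard.

(iii) The map $x\mapsto P_{K(x)}p$ is a contraction, so $I+T$ is onto. Given an increment and $t>0$, put $z=P_{K(x)}(x'+ty')$. We have $x=P_{K(x)}(x+ty)$ and $x'=P_{K(x')}(x'+ty')$. Thus $\|z-x'\|\le\alpha\|h\|$, and monotonicity of $P_{K(x)}$ gives $\langle x-z,h+tk\rangle\ge0$. It follows that
$$\langle h,h+tk\rangle\ge-\alpha\|h\|\|h+tk\|.$$
Divide by $t$ and let $t\to\infty$. ∎

## 3. Below the threshold

The next proposition, applied to $T^n$, proves Theorem 1(a). It does not require $T$ to be cone-valued.

**Proposition 5.** *Let $\sigma(T)\le\sigma$, let $I+T$ be onto, and let $F$ be $\kappa$-conditioned with $\Delta=1/\kappa-\sigma>0$. Then (1) has a unique solution $x^*$. Define $z_{j+1}$ from $z_j$ as follows.*

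1. *Set $p=z_j-F(z_j)$ and $v=2\Pi(p)-p$.*
2. *Starting from $z_j$, apply $z\mapsto\frac12(z+v-F(z))$ exactly $t=\lceil2\log_2(16/\Delta)\rceil$ times.*

*If $\Pi$ is evaluated with error at most $\xi$, then*
$$\|z_j-x^*\|\le2(1-\Delta/4)^j\|z_0-x^*\|+32\xi/\Delta .$$

*Proof.* Increments of $T$ satisfy $2\langle h,k\rangle\ge-\sigma(\|h\|^2+\|k\|^2)$. Increments of $F$ satisfy $2\langle h,k\rangle\ge\kappa^{-1}(\|h\|^2+\|k\|^2)$. Hence, respectively,

$$\|h-k\|^2\le\frac{1+\sigma}{1-\sigma}\|h+k\|^2,\qquad \|h-k\|^2\le\frac{1-1/\kappa}{1+1/\kappa}\|h+k\|^2 .$$

The map in step 2 is a $2^{-1/2}$-contraction, and its fixed point is $(I+F)^{-1}v$. Therefore
$$\mathcal P=(2\Pi-I)\circ(I-F)\circ(I+F)^{-1}$$
is everywhere defined and $q$-Lipschitz, where

$$q^2=\frac{(1+\sigma)(1-1/\kappa)}{(1-\sigma)(1+1/\kappa)}=1-\frac{2\Delta}{(1-\sigma)(1+1/\kappa)}\le1-\Delta .$$

The point $z+F(z)$ is fixed by $\mathcal P$ exactly when $\Pi(z-F(z))=z$, which is (1). This proves existence and uniqueness.

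Put $e(z)=\|z+F(z)-x^*-F(x^*)\|$, so that $\|z-x^*\|\le e(z)\le2\|z-x^*\|$. Suppose first that $\xi=0$. The point $z^+=(I+F)^{-1}v$ satisfies $e(z^+)\le q\,e(z_j)$, and hence $\|z^+-z_j\|\le2e(z_j)$. Therefore
$$e(z_{j+1})\le(q+4\cdot2^{-t/2})\,e(z_j)\le(1-\Delta/4)\,e(z_j).$$
An error $\xi$ in $\Pi$ moves $z_{j+1}$ by at most $\xi/(1-2^{-1/2})\le4\xi$. It therefore adds at most $8\xi$ to this bound. Summing the geometric series proves the claim. ∎

*Proof of Theorem 1(b).* Now $q=1$. For a fixed point $v^*$ of $\mathcal P$, the iteration $v_{j+1}=\frac12(v_j+\mathcal Pv_j)$ satisfies
$$\|v_{j+1}-v^*\|^2\le\|v_j-v^*\|^2-\tfrac14\|v_j-\mathcal Pv_j\|^2 .$$
Start from $v_0=z_0+F(z_0)$. Within $1+16R^2/\varepsilon^2$ steps we reach a point $v$ with $\|v-\mathcal Pv\|\le\varepsilon$.

Put $z=(I+F)^{-1}v$ and $p=z-F(z)$. Then $v-\mathcal Pv=2(z-\Pi p)$. So $(z,-F(z))$ is within $\varepsilon/\sqrt2$ of the graph point $(\Pi p,\,p-\Pi p)$.

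The iteration is nonexpansive, so errors in evaluating $(I+F)^{-1}$ accumulate at most additively. Logarithmically many contraction steps per evaluation therefore suffice. ∎

## 4. Above the threshold

Fix $T$ and $\kappa$ as in Theorem 1(c). Choose a rational $\delta>0$ with

$$1+\delta\le\kappa(\sigma-\delta). \tag{5}$$

We first turn a pair of copies of $T$ into an amplifier. We then connect such pairs by couplings of Lipschitz constant at most $\delta$, so that they simulate an arbitrary fixed-point problem.

### 4.1 Cells

A *cell* consists of two copies of $T$. Its state lies in $\mathbb R^{2d}$.

**Lemma 6.** *There is a rational matrix*
$$M=\begin{pmatrix}\mu I&S\\ S&\mu I\end{pmatrix},\qquad S^\top=-S,\quad \mu>\sigma,\quad\|M\|<1,$$
*such that $J=(M+T^2)^{-1}$ is everywhere defined, single-valued and Lipschitz, with least Lipschitz constant greater than $2/\delta$.*

*Proof.* Any such $M$ is $\mu I$ plus a skew-symmetric matrix. By Proposition 5, the inclusion $q\in Mx+T^2(x)$ has a unique solution for each $q$. Suppose a change $r$ in $q$ changes the solution by $h$. By (3),
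$$\mu\|h\|^2\le\|h\|\|r\|+\sigma\|h\|(\|h\|+\|r\|).$$
Thus $J$ is $2/(\mu-\sigma)$-Lipschitz.

Choose an increment of $T$ with $\|h\|=\|k\|>0$ and $\langle h,k\rangle=-s\|h\|^2$, where $s$ is close to $\sigma$. Write
$$-k=sh+\sqrt{1-s^2}\,w,\qquad w\perp h,\quad\|w\|=\|h\|.$$
Put $S=t(wh^\top-hw^\top)/\|h\|^2$. Then $Sh=tw$ and $\|M\|^2=\mu^2+t^2$. Moreover,

$$\frac{\|M(h,h)+(k,k)\|}{\|(h,h)\|}=\big\|(\mu,t)-(s,\sqrt{1-s^2})\big\| .$$

Since $\sigma<1$, the point $(\sigma,\sqrt{1-\sigma^2})$ lies in the closure of $\{(\mu,t):\mu>\sigma,\ \mu^2+t^2<1\}$. We can therefore choose $s,\mu,t$ so that the ratio is less than $\delta/2$.

There are two arguments of $J$ that differ by $M(h,h)+(k,k)$ and whose values differ by $(h,h)$. So the Lipschitz constant of $J$ exceeds $2/\delta$. All the inequalities are strict, so $\mu$ and $S$ can be taken rational. ∎

We will give each cell $v$ an *input* $Q_v(x)$ that depends only on other cells, and set

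$$F_v(x)=Mx_v-Q_v(x). \tag{6}$$

This construction has three properties.

* **It is a game.** For each copy $j$ we have $F_j(x)=\mu x_j-p_j(x)$, with $p_j$ independent of $x_j$. So $F$ comes from the costs $\frac\mu2\|x^\nu\|^2-\langle x^\nu,p^\nu(x)\rangle$. They are quadratic if $Q$ is affine.
* **It has the right condition number.** If $Q$ is $\delta$-Lipschitz, then $F/(1+\delta)$ is $\kappa$-conditioned by (5). This scaling changes $\varepsilon$ only by a constant factor, so we work with $F$.
* **Each cell evaluates $J$.** The equilibria are the solutions of $x_v=J(Q_v(x))$ for all $v$. At an $\varepsilon$-equilibrium,
$$\|x_v-J(Q_v(x))\|\le C\varepsilon, \tag{7}$$
where $C$ depends only on $J$. Indeed, take $(x',y')$ in the graph of $T^2$ within $\sqrt2\varepsilon$ of $(x_v,-F_v(x))$. Then $x'=J(Mx'+y')$ and $\|Mx'+y'-Q_v(x)\|\le2\sqrt2\varepsilon$.

### 4.2 Modules

A *module* is a finite set of cells arranged in layers, with one scalar input $t$ and one scalar output.

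* The vector of inputs to the first layer is an affine function of $t$. Its Lipschitz constant is the *input norm*.
* The vector of inputs to each later layer is an affine $\delta$-Lipschitz function of the states of the preceding layer.
* The output is an affine function of the states of the last layer. Its Lipschitz constant is the *output norm*.

The *response* of a module is its output as a function of $t$ when every cell evaluates $J$ exactly. Two modules can be joined in series if the output norm of the first times the input norm of the second is at most $\delta$. Their responses then compose.

The next lemma says that a signal can be passed on almost unchanged through arbitrarily weak connections.

**Lemma 7.** *For all $R,\eta,\beta>0$ there is a module with rational coefficients, with input and output norms less than $\beta$, whose response $U$ satisfies $|U(t)-t|<\eta$ on $[-R,R]$.*

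*Proof.* A Lipschitz function of one variable is the integral of its derivative. By Lemma 6 there are therefore a point $q_0$ and unit vectors $p,c$ such that
$$t\mapsto\langle c,J(q_0+tp)-J(q_0)\rangle$$
has a derivative $g>2/\delta$ at $0$. Call $\langle c,x_v-J(q_0)\rangle$ the *reading* of cell $v$.

Form a chain of $m$ cells. The first has input $q_0+sp$. Each later cell has input $q_0+\frac\delta2yp$, where $y$ is the reading of its predecessor. The last reading $\varphi(s)$ satisfies
$$\varphi(0)=0,\qquad\varphi'(0)=\Gamma:=g(\delta g/2)^{m-1}.$$
Choose $m$ so that $\Gamma>2/\beta^2$.

Take $N$ such chains in parallel, each with $s=\vartheta t$, where $\vartheta=\beta/(2\sqrt N)$. Let the output be the sum of the last readings divided by $N\Gamma\vartheta$. The input norm is $\vartheta\sqrt N=\beta/2$. The output norm is $2/(\Gamma\beta)<\beta$. The response is $\varphi(\vartheta t)/(\Gamma\vartheta)$, which tends to $t$ uniformly on $[-R,R]$ as $N\to\infty$.

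Fix a large $N$. The response on $[-R,R]$ depends continuously on the coefficients, and all the requirements hold strictly. So the coefficients can be made rational. ∎

Write $[t]=\min\{1,\max\{0,t\}\}$, and apply this to vectors coordinatewise.

**Lemma 8.** *For all $R,\eta>0$ there is a one-layer module with rational coefficients whose response $\Psi$ is bounded on $\mathbb R$ and satisfies $|\Psi(t)-[t]|<\eta$ on $[-R,R]$.*

*Proof.* We have $J(Mx)=x$ for $x\in X^2$, so the range of $J$ is $X^2$. This is not an affine subspace, so $J$ is not affine. Hence some function $\chi(t)=\langle c,J(q+tp)\rangle$ is not affine.

For some $s$, the function $\psi(t)=\chi(t+s)-\chi(t)$ is not constant. Otherwise $\chi-\chi(0)$ would be additive and continuous, hence linear. By continuity we can take $c,q,p,s$ rational. Since $\chi$ is Lipschitz, $\psi$ is bounded.

Hornik's theorem [9, Theorem 2] states that, for any continuous, bounded, nonconstant $\psi$, the finite sums $\sum_i\gamma_i\psi(a_it+b_i)$ are dense in $C[-R,R]$. Choose such a sum, with rational coefficients, within $\eta$ of $[\,\cdot\,]$. It is bounded on $\mathbb R$, and it is the response of one layer with two cells per term. ∎

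### 4.3 Simulation

**Proposition 9.** *Fix $\Lambda\ge1$ and $\eta\in(0,1)$. There are $\varepsilon>0$ and an integer $n_0$ with the following property. Let $f:\mathbb R^r\to\mathbb R^r$ be $\Lambda$-Lipschitz and satisfy $\|f(z)\|_\infty\le\Lambda(1+\|z\|_\infty)$. Then there are a game (6) on $T^{n_0r}$, with $Q$ $\delta$-Lipschitz, and a rational affine map $x\mapsto z(x)$, such that:*

*(i) the game has an equilibrium;*

*(ii) at every $\varepsilon$-equilibrium, $\|z-[f(z)]\|_\infty\le\eta$;*

*(iii) one evaluation of $F$ uses one evaluation of $f$. If $f$ is rational and affine, then so is $F$, and $F$ is constructed in polynomial time.*

*Proof.* Our modules are accurate only on bounded intervals, so we must exclude equilibria whose signals leave those intervals. We do this by making the following choices in order.

1. By Lemma 8, choose $\Psi_2$ within $\eta/8$ of $[\,\cdot\,]$ on $[-1,2]$. Put $B=\sup_{\mathbb R}|\Psi_2|$ and $R=\Lambda(B+2)$.
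2. Choose $\Psi_1$ within $\eta/8$ of $[\,\cdot\,]$ on $[-R-1,R+1]$.
3. Choose $\beta>0$ whose product with each input or output norm of these two modules is at most $\delta/\Lambda$.
4. By Lemma 7, choose $U$ within $\eta/8$ of the identity on $[-R,R]$, with both norms less than $\beta$.

The modules can be joined in series to give the response $\Phi=\Psi_2\circ U\circ\Psi_1\circ U$. It satisfies

$$|\Phi(t)|\le B\ \text{ for all }t,\qquad|\Phi(t)-[t]|\le\eta/2\ \text{ for }|t|\le R. \tag{8}$$

For the second bound, each of the four stages receives an argument in its interval of accuracy and adds an error of at most $\eta/8$.

Take $r$ copies of this module. Let $z_i(x)$ be the output of copy $i$, and give that copy the input $f_i(z(x))$. This defines $Q$, and (iii) is clear.

Group the cells of all copies by layer. The inputs to each layer depend only on the cyclically preceding layer. This dependence is $\delta$-Lipschitz; for the first layer, this follows from step 3. Summing squares over the layers shows that $Q$ is $\delta$-Lipschitz.

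By Brouwer's theorem, $z\mapsto(\Phi(f_i(z)))_i$ has a fixed point in $[-B,B]^r$. Evaluating the modules at the inputs $f_i(z)$ gives an equilibrium. This proves (i).

Now let $x$ be an $\varepsilon$-equilibrium. The module is a fixed finite composition of globally Lipschitz maps. So (7) gives
$$|z_i-\Phi(f_i(z))|\le C'\varepsilon,$$
with $C'$ independent of $r$, $f$ and $x$. Choose $\varepsilon$ with $C'\varepsilon\le\eta/2$. The first bound in (8) gives $\|z\|_\infty\le B+1$, and hence $\|f(z)\|_\infty\le R$. The second bound then gives (ii). ∎

### 4.4 Proof of Theorem 1(c)

**Query lower bound.** Rubinstein [16, Section 4.2] proves that there is a constant $\eta\in(0,1)$ for which the following task needs $2^{\Omega(r)}$ randomized queries. Given a $(1/\eta)$-Lipschitz map $g:[0,1]^r\to[0,1]^r$, find $z$ with $\|g(z)-z\|\le\eta\sqrt r$.

Apply Proposition 9 to $f(z)=g([z])$. Any $\varepsilon$-equilibrium gives $\|[z]-g([z])\|_\infty\le\eta$, which solves the task. Since $n=n_0r$, the lower bound follows.

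**PPAD-hardness.** We reduce from Pure-Circuit, which is PPAD-complete [3]. An instance has nodes, each of which is the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ to the nodes so that all gates are satisfied.

* A NOR gate has inputs $u,v$ and output $w$. If both inputs are $0$, the output must be $1$. If some input is $1$, the output must be $0$.
* A PURIFY gate has input $u$ and outputs $v,w$. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.

A tree of PURIFY gates copies the values $0$ and $1$. We may therefore assume that each node is an input of at most one gate. Define
$$\text{NOR: }\ f_w(z)=2-3z_u-3z_v;\qquad\text{PURIFY: }\ f_v(z)=4z_u-1,\quad f_w(z)=4z_u-2 .$$
The linear part has absolute row sums at most $6$ and absolute column sums at most $8$. So Proposition 9 applies with $\Lambda=7$ and $\eta=0.1$.

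At an $\varepsilon$-equilibrium, $z\in[-0.1,1.1]^r$. Decode $z_i\le0.1$ as $0$, decode $z_i\ge0.9$ as $1$, and decode all other values as $\bot$. Then $f_i\le0$ forces the value $0$, and $f_i\ge1$ forces the value $1$.

For NOR, two inputs $0$ give $f_w\ge1.4$, and one input $1$ gives $f_w\le-0.4$. For PURIFY, input $0$ gives $f_v,f_w<0$, and input $1$ gives $f_v,f_w>1$. In addition, $z_u\ge\frac12$ gives $f_v\ge1$, while $z_u\le\frac12$ gives $f_w\le0$. So every gate is satisfied. ∎

**Remark 10.** Suppose $T(x)=N_{K(x)}(x)$, $X$ is compact, and $K$ is continuous on $X$. Then the lower bounds also hold for finding a feasible point at which no player can gain more than some constant $\varepsilon'>0$.

Indeed, in the hard instances the vectors $p_j(x)$, $x\in X^n$, lie in a bounded set independent of $n$. Take any convergent sequence of pairs $(x_j,p_j)$ along which the players' possible gains tend to zero. By continuity of $K$, its limit $(x,p)$ satisfies $x=P_{K(x)}(p/\mu)$, that is, $p-\mu x\in T(x)$. By compactness, gains of at most $\varepsilon'$ imply an $\varepsilon$-equilibrium once $\varepsilon'$ is small enough.

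## 5. Proofs of the corollaries

*Proof of Corollary 2.* Suppose no feasible deviation leaves $X$. For any box $\mathcal B$ meeting $X$, every solution of the variational inequality on $(X\cap\mathcal B)^n$ is then an equilibrium. Proposition 5 applies with $\sigma=0$, and (i) holds.

Otherwise, there are $x\in X$ and $y\notin X$ that differ only in block $\nu$ and satisfy $c^\nu(y)\le0$. Move both points the same small fraction of the way toward a strictly feasible point $x^\circ$. We may then assume that $x$ is strictly feasible and that $c^\nu(y)<0$.

The segment $[x,y]$ meets $\partial X$ at a point $\bar x$ with $c^\nu(\bar x)<0$. Every constraint $c$ active at $\bar x$ satisfies
$$\langle\nabla c(\bar x),\bar x-x\rangle\ge-c(x)>0,$$
so $\nabla_{x^\nu}c(\bar x)\ne0$. Choose an open neighborhood of $\bar x$ on which these partial gradients stay nonzero and the inactive constraints stay inactive.

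Among the boundary points in this neighborhood, choose $\hat x$ with an inclusion-minimal active set. All boundary points near $\hat x$ then have that same active set. Pick an active constraint $c$. It belongs to a player $\nu'\ne\nu$.

We claim that $X=\{c\le0\}$ near $\hat x$. If not, there are points $y_j\to\hat x$ outside $X$ with $c(y_j)\le0$. The segment $[x^\circ,y_j]$ meets $\partial X$ at a point where $c<0$. These points tend to $\hat x$, because $\hat x$ is the only boundary point on $[x^\circ,\hat x]$. This contradicts the local constancy of the active set.

Choose a coordinate $s$ of player $\nu'$ and a coordinate $z$ of player $\nu$ with $\partial_sc(\hat x)\ne0$ and $\partial_zc(\hat x)\ne0$. Fix all other coordinates at their values in $\hat x$. Reverse the sign of $s$ if necessary. By the implicit function theorem, on a small rectangle $[s_0,s_1]\times[z_0,z_1]$ the constraint $c\le0$ reads $s\le g(z)$, where $g$ is $C^1$, $g'\ne0$ and $s_0<g<s_1$.

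Impose these bounds. At feasible points, player $\nu$ chooses $z\in[z_0,z_1]$, player $\nu'$ chooses $s\in[s_0,g(z)]$, and nobody else has a choice. So $\Pi(p)$ is obtained by projecting $p_z$ onto $[z_0,z_1]$ and then $p_s$ onto $[s_0,g(z)]$. This map is Lipschitz.

For $p_s\ge s_1$ and $p_z\in[z_0,z_1]$, it gives $(s,z)=(g(p_z),p_z)$. Hence $\ell>1$. The feasible set is bounded and is not a single point, so it is not affine. Theorem 1(c) now gives (ii). ∎

*Proof of Corollary 3.* Consider a half-space $\langle a,x\rangle\le b$ in dimension at least two. Let $T(x)=\{0\}$ in its interior and $T(x)=\mathbb R_+v$ on its boundary, where $\langle a,v\rangle>0$. Then
$$\Pi(p)=p-v\,\frac{(\langle a,p\rangle-b)_+}{\langle a,v\rangle}.$$
The oblique projection $I-va^\top/\langle a,v\rangle$ has norm $1/\cos\angle(a,v)$. Hence $T$ is stable and

$$\sigma=\sin\angle(a,v). \tag{9}$$

(i) For normalized equilibria, $a$ is the all-ones vector and $v$ is the indicator vector of the constrained players. So $\sigma=\sqrt{N_0/N}$. Normalized equilibria are equilibria, which proves the positive statement.

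For the lower bounds, apply Section 4 to the restriction of this system to the rational plane $E=\operatorname{span}\{a,v\}$. This gives maps $\mu x_j-p_j(x)$ on $E^n$. Let $P$ denote orthogonal projection onto $E$ in each copy, and extend these maps by
$$F_j(x)=\mu x_j-p_j(Px).$$
The extension acts as $\mu I$ on the orthogonal complement, so it obeys the same bound on the condition number.

For arbitrary equilibria, the cone at a boundary point is generated by the unit vectors of the constrained players. The map $P$ sends each of them to $v/(N-N_0)$, and it preserves $\langle a,x\rangle$. So $P$ sends every $\varepsilon$-equilibrium of the extended game to an $\varepsilon$-equilibrium of the hard game on $E^n$.

(ii) In $\mathbb R^2$, take $\|v\|=1$, $\|w\|=\alpha$ and $\langle v,w\rangle=\alpha^2$. Put $K(x)=\{y:\langle v,y\rangle\le\langle w,x\rangle\}$. This map and its products satisfy (2). Here $a=v-w$ and $\langle a,v\rangle=\|a\|^2=1-\alpha^2$. So (9) gives $\sigma=\alpha$. ∎

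## 6. The augmented Lagrangian method reaches the threshold

Consider linear constraints $Ax\le b$ with $A\in\mathbb R^{m\times d}$. Each row is imposed on some set of players. Let column $i$ of $D\in\mathbb R^{d\times m}$ be row $i$ of $A$, with the blocks of all other players set to zero. The KKT system is

$$F(x)+D\lambda=0,\qquad 0\le\lambda\perp b-Ax\ge0. \tag{10}$$

It describes the normalized equilibria. If each row belongs to one player, it describes all equilibria.

Call $(h,w)$ *admissible* if $w_i(Ah)_i\ge0$ for all $i$. Let $\bar\sigma\in[0,1]$ be the least number such that
$$\langle h,Dw\rangle\ge-\bar\sigma\|h\|\|Dw\|\quad\text{for all admissible }(h,w).$$

This is the supremum of $\sigma(T)$ over all right-hand sides $b$. Indeed, by complementarity every increment has the form $(h,Dw)$ with $(h,w)$ admissible. Conversely, an admissible pair is realized by

$$b=(Ah)_+,\qquad(x,\lambda)=(h,w_+),\qquad(x',\lambda')=(0,(-w)_+). \tag{11}$$

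**The method.** Fix $\tau\in(0,1)$, $\gamma>1$, $\rho_0>0$, $u^0\in[0,u^{\max}]^m$ and any $(x^0,\lambda^0)$. Put
$$V_k=\|F(x^k)+D\lambda^k\|+\|\min\{b-Ax^k,\lambda^k\}\|.$$
While $V_k>0$, repeat the following steps.

1. Find $x^{k+1}$ such that, with $\lambda^{k+1}=(u^k+\rho_k(Ax^{k+1}-b))_+$,
$$\|F(x^{k+1})+D\lambda^{k+1}\|\le\min\{1,V_k\}/\rho_k .$$
2. Set $\rho_{k+1}=\rho_k$ if $V_{k+1}\le\tau V_k$. Otherwise set $\rho_{k+1}=\gamma\rho_k$.
3. Set $u^{k+1}=\min\{\lambda^{k+1},u^{\max}\}$.

This is the method of [11] with full penalization and a common penalty parameter. As in [12], the test in step 2 includes the stationarity residual, which vanishes when subproblems are solved exactly.

Let $H$ be the largest norm of a pseudoinverse $A_I^+$, over sets $I$ of linearly independent rows.

**Theorem 11.** *Let $F$ be $\kappa$-conditioned with $\Delta=1/\kappa-\bar\sigma>0$, and suppose (10) has a solution. Then its primal part $x^*$ is unique. Let $\mathcal M$ be the set of multipliers.*

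*(a) Every subproblem has a unique exact solution. Its residual can be reduced by a factor $\zeta\ge2$ using a number of evaluations of $F$ and arithmetic operations polynomial in $d,m,\|A\|,\|D\|,\rho_k,1/\Delta$ and $\log\zeta$.*

*(b) From every starting point, the whole sequence $x^k$ converges to $x^*$. Moreover,*
$$\|x^{k+1}-x^*\|\le\frac{4\min\{1,V_k\}+2H\operatorname{dist}(u^k,\mathcal M)}{\Delta\,\rho_k}. \tag{12}$$

*(c) If $\mathcal M\subseteq[0,u^{\max}]^m$, then $\rho_k$ stays bounded and $x^k$ converges R-linearly.*

*Conversely, if $\bar\sigma<1<\bar\sigma\kappa$, then both lower bounds of Theorem 1(c) hold for some subset of the rows with a suitable right-hand side.*

Taking $n$ copies changes none of $\bar\sigma,H,\|A\|,\|D\|$. So (a) and (12), with $\rho_0$ large enough, give a running time polynomial in $n$, $1/\varepsilon$, $\operatorname{dist}(u^0,\mathcal M)$ and the logarithm of the initial residual.

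The proof rests on a global error bound.

**Lemma 12.** *Let $\bar\sigma<1$.*

*(i) If the columns of $D_I$ are linearly independent, then $A_ID_I$ is a P-matrix.*

*(ii) Suppose $\Delta>0$. Let $h=x-x'$ and $r=F(x)-F(x')+Dw$, and suppose $w_i(Ah+s)_i\ge0$ for all $i$. Then*
$$\|h\|\le(4\|r\|+2H\|s\|)/\Delta .$$

*Proof.* (i) Otherwise some $v\ne0$ has $v_i(A_ID_Iv)_i\le0$ for all $i$ [2, Section 3.3]. Extend $v$ by zeros. Then $(-Dv,v)$ is admissible and $Dv\ne0$, which forces $\bar\sigma=1$.

(ii) By Carathéodory's theorem for cones, we may assume that $D_I$ has independent columns, where $I$ is the support of $w$. This reduction preserves $Dw$ and the signs of the remaining entries. By (i), $A_I$ has independent rows. Choose $e$ with $A_Ie=s_I$ and $\|e\|\le H\|s\|$. If $\|h\|\le\|e\|$, the claim holds.

Suppose $\|h\|>\|e\|$. The pair $(h+e,w)$ is admissible, and $\|Dw\|\le\|h\|+\|r\|$. Hence
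$$\kappa^{-1}\|h\|^2\le\langle h,r-Dw\rangle\le\|h\|\|r\|+(\bar\sigma\|h\|+2\|e\|)(\|h\|+\|r\|).$$
It follows that $\Delta\|h\|^2\le\|h\|(4\|r\|+2\|e\|)$. ∎

*Proof of Theorem 11.* Uniqueness follows from Lemma 12(ii) with $r=s=0$.

**(a)** The subproblem is $F(x)+G(x)=0$, where $G(x)=D(u+\rho(Ax-b))_+$. Every increment of $G$ comes from an admissible pair, so $\sigma(G)\le\bar\sigma$. To apply Proposition 5, we show how to solve
$$E(x):=x+G(x)-p=0$$
for any $p$. Put $\bar\ell=(1-\bar\sigma^2)^{-1/2}\le\Delta^{-1/2}$.

Suppose $\|E(x)\|\le R$, and set $t=R/(2\sqrt m\|D\|)$. Define $E_t$ by replacing $y_+$ with $\frac12(y+\sqrt{y^2+t^2})$. Then $\|E_t-E\|\le R/4$ everywhere.

The Jacobian of $E_t$ is $I+\rho D\Theta A$, with $\Theta$ diagonal and nonnegative. By (4), its inverse has norm at most $\bar\ell$. The smoothed plus function has second derivative at most $1/(2t)$. So the Taylor remainder of $E_t$ for a step $h$ is at most $\|D\|\rho^2\|A\|^2\|h\|^2/(4t)$.

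Take Newton steps for $E_t$ with damping factor
$$\omega=\big(1+2\sqrt m\,(\bar\ell\rho\|A\|\|D\|)^2\big)^{-1}.$$
As long as $\|E_t(x)\|\le5R/4$, the remainder is at most $\frac\omega2\|E_t(x)\|$. Each step therefore multiplies $\|E_t\|$ by at most $1-\omega/2$. After $O(1/\omega)$ steps we have $\|E_t\|\le R/4$, and hence $\|E\|\le R/2$.

Now repeat with $R/2$. By (4), the resulting points converge to a zero of $E$, and residual $R$ implies distance at most $\bar\ell R$ from it. Thus $I+G$ is onto, and its inverse can be evaluated at the stated cost. Apply Proposition 5 with $T=G$.

Finally, distance and residual for the subproblem differ by polynomial factors. This follows from Lemma 12(ii) and the Lipschitz constant $1+\rho\|A\|\|D\|$ of $F+G$.

**(b)** Let $\lambda^*$ be the point of $\mathcal M$ nearest to $u^k$. Then $\lambda^*=(\lambda^*+\rho_k(Ax^*-b))_+$. The plus function is nondecreasing, so Lemma 12(ii) applies with
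$$h=x^{k+1}-x^*,\qquad w=\lambda^{k+1}-\lambda^*,\qquad s=(u^k-\lambda^*)/\rho_k .$$
This gives (12).

Next put $v=\min\{b-Ax^k,\lambda^k\}$. The vectors $\lambda^k-v$ and $b-Ax^k-v$ are nonnegative and complementary. So Lemma 12(ii) applies with $h=x^k-x^*$, $w=\lambda^k-v-\lambda^*$ and $s=v$. This gives

$$\|x^k-x^*\|\le C\,V_k . \tag{13}$$

If $\rho_k\to\infty$, convergence follows from (12), since $u^k$ is bounded. Otherwise $V_{k+1}\le\tau V_k$ for all large $k$, and (13) gives R-linear convergence.

**(c)** Suppose $\rho_k\to\infty$. We know that $x^k\to x^*$ and that $u^k$ is bounded. So for large $k$, each constraint that is inactive at $x^*$ has positive slack at $x^k$ and has $\lambda_i^k=0$.

The polyhedron $\mathcal M$ consists of the vectors $\lambda\ge0$ that vanish on these constraints and satisfy $D\lambda=-F(x^*)$. Hoffman's error bound and (13) give
$$\operatorname{dist}(\lambda^k,\mathcal M)=O(\|D\lambda^k+F(x^*)\|)=O(V_k).$$
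The point $u^k$ is the projection of $\lambda^k$ onto a box containing $\mathcal M$. Hence $\operatorname{dist}(u^k,\mathcal M)=O(V_k)$ as well.

For large $k$, the inactive constraints contribute nothing to the complementarity term of $V_{k+1}$. An active constraint $i$ contributes at most $|(A(x^{k+1}-x^*))_i|$. By (12),
$$V_{k+1}\le V_k/\rho_k+\|A\|\|x^{k+1}-x^*\|=O(V_k/\rho_k).$$
So the test in step 2 succeeds for all large $k$, contradicting $\rho_k\to\infty$.

**The converse.** Choose an admissible pair with $\langle h,Dw\rangle<-\kappa^{-1}\|h\|\|Dw\|$. As in Lemma 12, assume that $D_I$ has independent columns on the support $I$ of $w$. Keep only the rows in $I$, and choose $b$ by (11). The resulting system has $1/\kappa<\sigma(T)\le\bar\sigma<1$.

Computing $\Pi(p)$ is a linear complementarity problem with the P-matrix $A_ID_I$, so it always has a solution [2, Section 3.3]. Thus $T$ is stable. Its feasible set is not affine, because $I$ is nonempty and $A_I$ has independent rows. Theorem 1(c) applies. ∎

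## 7. Scope and open problems

The exact threshold is proved for stable systems. When several constraints are partly shared, it concerns normalized equilibria. For arbitrary equilibria of such systems, Corollary 2 gives the dichotomy but not the value of the threshold. Shared nonconvex constraints are not covered, and Theorem 11 is limited to linear constraints. For potential games, Wachsmuth's uniqueness result [18] suggests the threshold $\sigma=2\sqrt\kappa/(1+\kappa)$; we have not proved a matching lower bound.
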